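\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{definition-theorem}[theorem]{\bf Theorem-Definition}

\DeclareMathOperator{\h}{ht}
\DeclareMathOperator{\Res}{Res}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bA{\mathbb{A}}
\def\t{\mathfrak{t}}
\def\H{{\mathcal H}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cO{{\mathcal O}}
\def\im{{\rm im}}
\def\qq{[\![q]\!]}
\def\ve{\varepsilon}

\title[Quantum cohomology of Kac--Moody flag manifolds]{The combinatorial
quantum cohomology ring of a Kac--Moody flag manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mare's combinatorial construction of the quantum cohomology ring of $G/B$ is
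extended to all Kac--Moody groups. After the imaginary roots are inverted in
equivariant cohomology, there is a unique commuting family of quantum
Chevalley operators. It defines a commutative, associative, graded product
with the Frobenius property. We determine exactly which imaginary roots have
to be inverted; the localization can be avoided only in finite type. In affine
type we obtain a closed Chevalley formula and a presentation of the ring by one
relation of Toda type.
\end{abstract}

\maketitle

\section{Introduction}

Fix a generalized Cartan matrix, not necessarily symmetrizable, and a real
realization $\t$ of it, with simple roots $\alpha_i\in\t^*$ and simple coroots
$\alpha_i^\vee\in\t$. Let $W$ be the Weyl group, $l$ its length function and
$\Phi$ the set of {\it real} roots. Put
$I(w)=\{\beta\in\Phi^+ \mid w\beta<0\}$, and choose $\rho\in\t^*$ with
$\rho(\alpha_i^\vee)=1$ for all $i$. A {\it degree} is a sum
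$d=\sum d_i\alpha_i^\vee$ with integers $d_i\ge0$. Degrees are ordered
componentwise, and we write $\h d=\rho(d)$ and $q^d=\prod q_i^{d_i}$.
{\it Imaginary coroots} are the imaginary roots of the transposed matrix.

Let $S=S(\t^*)$, with $\t^*$ in degree one, and let $F$ be its field of
fractions. The twisted group algebra $F_W=\bigoplus_w Fw$ acts on $F$. It
contains the operators $\Delta_i=\alpha_i^{-1}(1-s_i)$, their products
$\Delta_w$ along reduced words, and the nil-Hecke ring
$\bA=\bigoplus_w S\Delta_w$. The dual
$$\H={\rm Hom}_S(\bA,S)=\prod_{w\in W}S\sigma_w,\qquad
\sigma_w(\Delta_v)=\delta_{vw},$$
is the (completed) torus equivariant cohomology of the Kac--Moody flag manifold
$G/B$, and the $\sigma_w$ are the Schubert classes; see \cite{KK} and
\cite[Ch.~XI]{Ku}. We regard elements of $\H$ as functions $W\to F$, extended
$F$-linearly to $F_W$. The cup product is pointwise on $W$, and $F_W$ acts on
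functions by $(xa)(y)=a(yx)$. For $f\in F$ we denote by $[f]$ the function
$w\mapsto w(f)$, so that $x[f]=[x(f)]$. The pairing
$$(a,b)=\sum_{w\in W}(-1)^{l(w)}a(w)b(w)$$
is defined when $a$ or $b$ has finite support; for finite $W$ it is
proportional to the equivariant Poincar\'e pairing. The adjoint of $fw\in F_W$
is $(fw)^*=(-1)^{l(w)}w^{-1}f$.

Let $\tilde\Phi^+$ be the set of $\alpha\in\Phi^+$ with
$l(s_\alpha)=2\h\alpha^\vee-1$. It is always finite \cite{HP}. Put
$P_d=\Delta_{s_\alpha}$ if $d=\alpha^\vee$ with $\alpha\in\tilde\Phi^+$, and
$P_d=0$ for the other degrees. Peterson's operators are
$$\Lambda^0_\lambda=\lambda+\sum_{d>0}\lambda(d)q^dP_d,\qquad \lambda\in\t^*.$$
For finite $W$, Mare \cite{Ma1} proved by root system arguments that they
commute. From this he obtained a commutative, associative, graded Frobenius
product, and he asked for an affine version. The strongest result in this
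direction known to us is due to Mare and Mihalcea \cite{MM}, and concerns
untwisted affine type. Let $c$ be the minimal positive imaginary coroot. They
showed that on ordinary cohomology the $\Lambda^0_\lambda$ commute modulo $q^c$,
that those with $\lambda(c)=0$ commute, and that commutativity fails in general.
This gives products on two proper subrings: a copy of the cohomology of the
finite flag manifold, and, modulo $q^c$, the subring generated by divisors.

We construct a product on all Schubert classes, in all degrees and in all types.
Let $S_\im$ be the localization of $S$ at the imaginary roots, and put
$$\bA_\im=\bigoplus_w S_\im\Delta_w,\qquad \H_\im=\prod_w S_\im\sigma_w .$$
Then $\bA_\im$ is a ring which acts on $S_\im$ and on $\H_\im$. In finite type
nothing has been inverted. In affine type only the null root $\delta$, that is,
the loop rotation parameter, has been inverted.

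\begin{theorem}\label{main}
There is exactly one family of elements $R_d\in\bA_\im$, $d>0$, such that
\begin{itemize}
\item[(i)] $R_{\alpha_i^\vee}=\Delta_i$ and $R_{k\alpha_i^\vee}=0$, for all $i$
and all $k\ge2$;
\item[(ii)] $R_d(1)=0$ for all $d$;
\item[(iii)] the operators
$\Lambda_\lambda=\lambda+\sum_{d>0}\lambda(d)q^dR_d$, $\lambda\in\t^*$, commute.
\end{itemize}
Moreover $R_d$ is homogeneous of degree $1-2\h d$, and $R_d^*=R_d$.
\end{theorem}

The shape of $\Lambda_\lambda$ is the divisor axiom, (ii) is the unit axiom, and
(i) prescribes the quantum cohomology of the projective line. By the theorem,
$f(\Lambda)\in\bA_\im\qq$ is defined for every $f\in S_\im\qq$. As in
\cite{FGP} and \cite{Ma1}, we put $\psi(f)=f(\Lambda)(1)$. This map is the
identity modulo $q$, hence a bijection of $S_\im\qq$. We call a product $\star$
{\it continuous} if each $q$-coefficient of $(a\star b)(w)$ depends only on the
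values of $a$ and $b$ on a finite set.

\begin{definition-theorem}\label{ring}
There is a unique continuous, $S_\im\qq$-bilinear, commutative and associative
product $\star$ on $\H_\im\qq$, with unit $1$, such that
$[\lambda]\star a=\Lambda_\lambda a$ for all $\lambda$ and $a$. It has the
following properties.
\begin{itemize}
\item $[f]\star[g]=[\psi(\psi^{-1}(f)\psi^{-1}(g))]$, and $\star$ is the cup
product modulo $q$.
\item It is graded, with $\deg\sigma_w=l(w)$ and $\deg q_i=2$.
\item (Frobenius property) It extends to all functions $W\to F$, and
$(a\star b,a')=(a,b\star a')$ whenever $a'$ has finite support.
\end{itemize}
We refer to $(\H_\im\qq,\star)$ as the {\rm combinatorial quantum cohomology
ring} of $G/B$.
\end{definition-theorem}

The next theorem compares $\Lambda_\lambda$ with $\Lambda^0_\lambda$ and
identifies the smallest $W$-stable localization over which Theorem \ref{main}
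holds. Call $d$ {\it small} if no positive imaginary coroot is $\le d$.

\begin{theorem}\label{poles}
{\rm (a)} If $d$ is small, then $R_d=P_d$.

{\rm (b)} An imaginary root has a $W$-conjugate in the denominator of a
coefficient of some $R_d$ if and only if it lies in a plane spanned by two real
roots.

{\rm (c)} If $W$ is infinite, then such imaginary roots exist. Consequently
{\rm (i)--(iii)} have no solution in $\bA$, and Peterson's operators do not
commute.
\end{theorem}

For finite $W$ all degrees are small, and setting the equivariant parameters to
zero gives the ring of \cite{Ma1}.

In affine type everything is explicit. Let $\cE$ be the set of ordered pairs
$(\beta,\beta')$ of elements of $\tilde\Phi^+$ such that
$$l(s_\beta s_{\beta'})=l(s_\beta)+l(s_{\beta'}),\qquad
\beta(\beta'^\vee)\le-2,\qquad \beta'(\beta^\vee)\le-2 .$$
For an affine matrix, twisted or not, let $\langle\ ,\ \rangle$ be the
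normalized invariant form, which identifies $c$ with $\delta$
\cite[Ch.~6]{Kac}. Choose a basis $\eta_1,\ldots,\eta_n,\delta,\omega$ of $\t^*$
with $\eta_j(c)=0$ and $\omega(c)=1$, in which the corresponding quadratic form
is $\Omega=\sum\eta_j^2+2\delta\omega\in S$.

\begin{theorem}\label{affine}
In affine type we have
\begin{equation}\label{chev}
\Lambda_\lambda=\Lambda^0_\lambda+\frac{\lambda(c)}{2\delta}
\sum_{(\beta,\beta')\in\cE}\langle\beta^\vee,\beta^\vee\rangle\,
q^{\beta^\vee+\beta'^\vee}\Delta_{s_\beta s_{\beta'}} .
\end{equation}
The module $\bigoplus_wS[\delta^{-1}][q]\,\sigma_w$ is closed under $\star$. As
an $S[\delta^{-1}][q]$-algebra it is generated by
$[\eta_1],\ldots,[\eta_n],[\omega]$, subject to the single relation
\begin{equation}\label{toda}
\sum_j[\eta_j]\star[\eta_j]+2\delta[\omega]
-\sum_i\langle\alpha_i^\vee,\alpha_i^\vee\rangle q_i=\Omega .
\end{equation}
\end{theorem}

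For instance, in type $A_1^{(1)}$ the new term in (\ref{chev}) is
$\lambda(c)q_0q_1\delta^{-1}(\Delta_0\Delta_1+\Delta_1\Delta_0)$. On ordinary
cohomology no correction of any kind is possible:

\begin{corollary}\label{nogo}
In untwisted affine type, $H^*(G/B;\bR)\otimes\bR[q]$ has no graded, associative,
$\bR[q]$-bilinear product with unit $1$ in which every $[\lambda]$ acts as
$\lambda+\sum_{d>0}\lambda(d)q^dT_d$, where the $T_d$ are linear operators and
$T_d=P_d$ for $d<c$.
\end{corollary}

{\bf Remarks.} 1. Guest and Otofuji \cite{GO} and Mare \cite{Ma2} derived Toda
relations for affine flag manifolds under the assumption that a quantum product
exists. Braverman \cite{Br} proposed an equivariant $J$-function in untwisted
affine type and proved that it satisfies the non-stationary Toda equation.
Relation (\ref{toda}) is the classical counterpart of that equation.

2. The pole conditions in section 3 are modeled on the fixed point recursion of
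Givental \cite{Gi1,Gi2}; see also Brown \cite{Bro}. The coefficients in them
imitate the edge factors of the localization formula for GKM spaces
\cite{LS,HM}. In finite type, the cancellation of denominators in that formula
comes from compactness of moduli spaces. Our main task, carried out in section 4,
is to prove a cancellation without them. The quotients of Gamma functions used
there are familiar from Whittaker functions \cite{Ja}, and the exponential
operators from reconstruction theorems such as \cite{Gi3}.

3. The construction is combinatorial. We do not define Gromov--Witten invariants
of $G/B$ geometrically. In indefinite type the $R_d$ are given by an explicit
recursion, not by a closed formula.

\section{Definition and presentation of the quantum ring}

In this section we assume Theorem \ref{main}, which is proved in sections 3--5.
The lemmas and Proposition \ref{comm} do not depend on it. We use basic
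properties of roots and of the Tits cone from \cite{Kac}, and the following known
facts.

\smallskip
(F1) (\cite{KK}, \cite[Ch.~XI]{Ku}) We have $\Delta_w=\sum_{v\le w}b_{w,v}v$,
where the denominator of $b_{w,v}$ is a product of distinct positive real roots,
and $b_{w,v}+b_{w,s_\beta v}$ has no pole along $\beta$. The polynomial
$\sigma_w(v)$ vanishes unless $v\ge w$, and
$\sigma_w(w)=b_{w,w}^{-1}=\pm\prod_{\beta\in I(w^{-1})}\beta$. Since
$\beta^{-1}(1-s_\beta)\in\bA$, the root $\beta$ divides $a(v)-a(s_\beta v)$ for
$a$ in $\H$ or $\H_\im$. Finally, for $\mu\in\t^*$,
\begin{equation}\label{leibniz}
\Delta_w\mu=w(\mu)\Delta_w+
\sum_{\gamma\in\Phi^+,\ l(ws_\gamma)=l(w)-1}\mu(\gamma^\vee)\Delta_{ws_\gamma}.
\end{equation}

(F2) (\cite{Dy}, \cite[\S5.7]{MP}) Let $\Phi'\subset\Phi$ lie in a plane and be
stable under its own reflections, and let $W'$ be the group they generate. Then
$\Phi'$, with its coroots and with positive system $\Phi'^+=\Phi'\cap\Phi^+$, is
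the real root system of a generalized Cartan matrix of size at most two. Every
coset $W'w$ contains an element $w$ with $w^{-1}\Phi'^+\subset\Phi^+$.

\begin{lemma}\label{refl}
If $w\in W$ and $1-w$ has rank one, then $w=s_\beta$ for some $\beta\in\Phi^+$.
\end{lemma}

\begin{proof}
For $\xi$ in the open fundamental chamber, $\xi-w\xi$ and $\xi-w^{-1}\xi$ are
nonzero nonnegative combinations of simple coroots. Hence $w$ is not a
transvection, and since $\det w=\pm1$ it is an involution. The points
$\xi+w\xi$ fill an open part of its fixed hyperplane. They lie in the Tits cone,
where stabilizers are generated by reflections. A generic one of them gives the
result.
\end{proof}

\begin{lemma}\label{plane}
Let $\alpha,\beta\in\Phi$ span a plane $\Pi$, and put $a=\beta(\alpha^\vee)$,
$b=\alpha(\beta^\vee)$. For $(k,m)\in\bZ^2\setminus\{0\}$ and
$\gamma=m\alpha+k\beta$, the following are equivalent:
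\begin{itemize}
\item[(a)] $\gamma$ is an imaginary root;
\item[(b)] the elements of $W\gamma$ are all nonnegative, or all nonpositive,
combinations of simple roots;
\item[(c)] $ab\ne0$ and $|b|m^2+a|b|km+|a|k^2\le0$;
\item[(d)] $k\alpha^\vee+m\beta^\vee$ is an imaginary coroot.
\end{itemize}
If they hold, both coordinates of $\gamma$ in the simple roots of $\Phi\cap\Pi$
are nonzero and have the sign of $\gamma$. The same is true for the coroot in
{\rm (d)}.
\end{lemma}

\begin{proof}
By (F2), $\Pi$ carries a quadratic form which is positive on $\Phi\cap\Pi$ and
invariant under the corresponding group $W'$. Condition (c) says that it is
$\le0$ at $\gamma$. Write $\gamma=x\alpha'+y\beta'$, where $\alpha',\beta'$ are
the simple roots of $\Phi\cap\Pi$.

Under (c) we have $xy>0$, and the same holds on the whole orbit $W'\gamma$. A
simple reflection of $W'$ changes only one coordinate, so the sign is constant on
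this orbit. Every element of $W$ has the form $wr$ with $r\in W'$ and
$w\alpha',w\beta'>0$. This gives (b).

Under (b), conjugation and a change of sign allow us to assume that $\gamma$ is
positive and of minimal height in its orbit. Then $\gamma$ is $\le0$ on all
positive coroots. This forces $x,y>0$ and $\beta'(\alpha'^\vee)<0$, and it gives
(c). It also shows that the support of $\gamma$ is connected, so that (a) holds
by \cite[Theorem 5.4]{Kac}. The implication from (a) to (b) is standard.
Finally, (c) is unchanged when $(a,k)$ and $(b,m)$ are interchanged, so it is
equivalent to (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ring}]
We have $\rho\cdot fw-fw\cdot\rho=(\rho-w\rho)fw$, and $w\rho\ne\rho$ for
$w\ne1$. So we can find, degree by degree, a homogeneous $U\in F_W\qq$ with
constant term $1$ such that $U^{-1}\Lambda_\rho U\in F\qq$. For the same reason,
the centralizer of this element is $F\qq$. It follows that all
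$U^{-1}\Lambda_\lambda U$ lie in $F\qq$. So does $U^*U$, because
$\Lambda_\rho^*=\Lambda_\rho$. Multiplying $U$ on the right by
$U^{-1}(1)\in F\qq$, we arrange that $U(1)=1$. For arbitrary functions put
$$a\star b=U(U^{-1}a\cdot U^{-1}b).$$
This product is continuous, commutative, associative and graded. It has unit $1$
and reduces to the cup product modulo $q$. Each $f(\Lambda)$ is an operator of
$\star$-multiplication, whence
\begin{equation}\label{gstar}
[g]\star b=(\psi^{-1}g)(\Lambda)\,b,\qquad g\in S_\im\qq .
\end{equation}
This gives the formula for $[f]\star[g]$. It also gives
$[\lambda]\star b=\Lambda_\lambda b$, since $\psi(\lambda)=\lambda$. The operator
$U^*U$ commutes with pointwise multiplications, so $b\,\star$ is self-adjoint.
This is the Frobenius property.

Now let $a,b\in\H_\im$, and let $x$ be the coefficient of $q^d$ in
$(a\star b)(\Delta_w)$. We must show that $x$ lies in the local ring $S_{(p)}$
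for every prime element $p\in S$ which is not proportional to an imaginary root.
It depends $F$-linearly on the restriction of $a$ to a finite set $X$. By Lemma
\ref{refl}, two distinct elements $u,v\in X$ induce the same map $S\to S/(p)$
only if $v=s_\beta u$ and $p$ is proportional to $\beta$. In that case $p$
divides $a(u)-a(v)$. By the Chinese remainder theorem, $a$ agrees on $X$ with an
$S_{(p)}$-linear combination of functions $[g]$, $g\in S$. Now (\ref{gstar})
gives $x\in S_{(p)}$.

For any product as in the statement, $f(\Lambda)$ commutes with all
multiplications, so (\ref{gstar}) holds. The same interpolation then proves
uniqueness.
\end{proof}

The cancellation in the next proof is the one found in \cite[\S3]{Ma1}; compare
also \cite{MM}. We keep track of the terms which survive when $W$ is infinite.

\begin{proposition}\label{comm}
In every type,
$$[\Lambda^0_\lambda,\Lambda^0_\mu]=\sum_{(\beta,\beta')\in\cE}
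\big(\lambda(\beta^\vee)\mu(\beta'^\vee)-\mu(\beta^\vee)\lambda(\beta'^\vee)\big)
q^{\beta^\vee+\beta'^\vee}\Delta_{s_\beta s_{\beta'}} .$$
In affine type, moreover,
$$\sum_j(\Lambda^0_{\eta_j})^2+2\delta\Lambda^0_\omega=\Omega
+\sum_i\langle\alpha_i^\vee,\alpha_i^\vee\rangle q_i
+\sum_{(\beta,\beta')\in\cE}\langle\beta^\vee,\beta'^\vee\rangle
q^{\beta^\vee+\beta'^\vee}\Delta_{s_\beta s_{\beta'}} .$$
\end{proposition}

\begin{proof}
Evaluating $\rho-s_\alpha\rho$ on $\alpha^\vee$ gives
\begin{equation}\label{height}
2\h\alpha^\vee=\sum_{\beta\in I(s_\alpha)}\beta(\alpha^\vee),
\end{equation}
and all terms of this sum are positive. So $l(s_\alpha)\le2\h\alpha^\vee-1$, with
equality if and only if $\beta(\alpha^\vee)=1$ for all
$\beta\in I(s_\alpha)\setminus\{\alpha\}$. By (\ref{leibniz}),
\begin{align*}
\Lambda^0_\lambda\Lambda^0_\mu={}&\lambda\mu+\sum_{\alpha\in\tilde\Phi^+}
q^{\alpha^\vee}\big(\mu(\alpha^\vee)\lambda+\lambda(\alpha^\vee)\mu
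-\lambda(\alpha^\vee)\mu(\alpha^\vee)\alpha\big)\Delta_{s_\alpha}\\
&+\sum_{(\alpha,\gamma)}\lambda(\alpha^\vee)\mu(\gamma^\vee)q^{\alpha^\vee}
\Delta_{s_\alpha s_\gamma}
+\sum_{(\beta,\beta')}\lambda(\beta^\vee)\mu(\beta'^\vee)
q^{\beta^\vee+\beta'^\vee}\Delta_{s_\beta s_{\beta'}} .
\end{align*}
Here $\alpha,\beta,\beta'\in\tilde\Phi^+$ and $\gamma\in\Phi^+$, with
$l(s_\alpha s_\gamma)=l(s_\alpha)-1$ and
$l(s_\beta s_{\beta'})=l(s_\beta)+l(s_{\beta'})$. Call an expression
{\it negligible} if it is symmetric in $\lambda,\mu$ and, in affine type, has
trace zero with respect to the invariant form. The first sum is negligible. The
terms of the second sum with $\alpha$ simple are symmetric and have trace
$\sum\langle\alpha_i^\vee,\alpha_i^\vee\rangle q_i$.

In the third sum $I(s_\beta)\cap I(s_{\beta'})$ is empty. Thus
$\beta(\beta'^\vee)\le0$, since otherwise the root of smaller height would lie in
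both sets. The pairs with $\beta(\beta'^\vee)=0$ make a negligible total
contribution. The remaining pairs outside $\cE$ satisfy
$\beta(\beta'^\vee)=-1$ or $\beta'(\beta^\vee)=-1$. We match them with the pairs
$(\alpha,\gamma)$, $\alpha$ not simple, by the rule
$$\alpha^\vee=\beta^\vee+\beta'^\vee,\qquad s_\alpha s_\gamma=s_\beta s_{\beta'},$$
and we examine the tensor
$\tau=\alpha^\vee\otimes\gamma^\vee+\beta^\vee\otimes\beta'^\vee$.

{\it Case 1.} $\beta(\beta'^\vee)=-1$. Then $\alpha=s_\beta\beta'$ and
$\gamma=\beta$. The root
$s_\beta s_{\beta'}\beta=\beta'-(\beta'(\beta^\vee)+1)\beta$ is positive, so
$l(s_\alpha)>l(s_\beta s_{\beta'})=2\h\alpha^\vee-2$. Hence $(\alpha,\gamma)$
occurs in the second sum. The tensor
$\tau=\alpha^\vee\otimes\alpha^\vee-\beta'^\vee\otimes\beta'^\vee$ is symmetric.
It has trace zero because $\alpha$ and $\beta'$ are conjugate.

{\it Case 2.} $\beta'(\beta^\vee)=-1$. Then $\alpha=s_{\beta'}\beta$ and
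$\gamma=-s_\alpha\beta'$. Case 1, applied to $(\beta',\beta)$, shows that
$(\alpha,\gamma)$ occurs in the second sum. Now
$\tau=\alpha(\beta'^\vee)\alpha^\vee\otimes\alpha^\vee-\beta'^\vee\otimes\beta'^\vee$.
Its trace is $\langle\beta'^\vee,\beta'^\vee\rangle(\beta'(\alpha^\vee)-1)=0$.

It remains to see that the matching is bijective. Let $(\alpha,\gamma)$ be given,
with $\alpha$ not simple. Then $\gamma(\alpha^\vee)=1$, so
$W'=\langle s_\alpha,s_\gamma\rangle$ is dihedral of order $6$, $8$, $12$ or
$\infty$. The element $s_\alpha s_\gamma$ generates its rotation subgroup. Hence
it equals $s_\beta s_{\beta'}$, where $\beta,\beta'$ are the simple roots of $W'$
in a uniquely determined order. This is the only candidate for a partner, because
two positive roots with negative pairings are the simple roots of the system they
generate.

A Bruhat chain in $W'$ is a chain in $W$, so $s_\alpha$ has length $3$ in $W'$.
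If $s_\alpha=s_\beta s_{\beta'}s_\beta$, then $\beta\in I(s_\alpha)$, so
$\beta(\alpha^\vee)=1$ and $\beta(\beta'^\vee)=-1$. The other possibility is
symmetric. Thus $\alpha^\vee=\beta^\vee+\beta'^\vee$, and
$$2\h\alpha^\vee-2=l(s_\beta s_{\beta'})\le l(s_\beta)+l(s_{\beta'})
\le2\h\alpha^\vee-2 .$$
So $(\beta,\beta')$ occurs in the third sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{affine}]
For the moment let $\Lambda_\lambda$ denote the right hand side of (\ref{chev}).
The form is semidefinite on the span of the coroots. Hence for
$(\beta,\beta')\in\cE$ both pairings equal $-2$, we have
$\beta^\vee+\beta'^\vee\in\bZ c$, and
$\langle\beta^\vee,\beta'^\vee\rangle=-\langle\beta^\vee,\beta^\vee\rangle$. So
$\Lambda_\lambda$ has the shape required in Theorem \ref{main}, and (i), (ii)
hold. By Proposition \ref{comm}, the operators
$\Lambda_{\eta_j}=\Lambda^0_{\eta_j}$ commute, and
$$\sum_j\Lambda_{\eta_j}^2+2\delta\Lambda_\omega
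=\Omega+\sum_i\langle\alpha_i^\vee,\alpha_i^\vee\rangle q_i .$$
Since $\Omega$ and $\Lambda_\delta=\delta$ are central, $\Lambda_\omega$ commutes
with the $\Lambda_{\eta_j}$. Uniqueness now gives (\ref{chev}), and (\ref{toda})
follows.

Let $\cB$ be the $S_\im$-algebra generated by the $[\eta_j]$ under the cup
product. We check that $\cB=\bigoplus_wS_\im\sigma_w$ (compare
\cite[\S9]{KS}). The inclusion $\subset$ holds because $\Delta_w$ kills
polynomials of degree less than $l(w)$. The group $W$ acts on the functions
$[\eta_j]/\delta$ by affine substitutions, and a normal subgroup of finite index
acts as a lattice of translations of rank $n$. So these functions are
algebraically independent. Also $H^1(W,\cB)=0$, since a compatible system of
difference equations $f(x+\mu_j)-f(x)=f_j(x)$, with polynomial $f_j$ and
independent $\mu_j$, has a polynomial solution. By induction on $l(w)$, the
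elements $s_i\sigma_w-\sigma_w=-[\alpha_i]\Delta_i\sigma_w$ lie in $\cB$. Thus
$v\mapsto v\sigma_w-\sigma_w$ is a cocycle with values in $\cB$. It follows that
$\sigma_w$ differs from an element of $\cB$ by a $W$-invariant, hence constant,
function. So $\sigma_w\in\cB$.

On $\cB[q]$, the operator $\Lambda_{\eta_j}$ is multiplication by $[\eta_j]$ plus
terms which do not raise the degree in $[\eta_1],\ldots,[\eta_n]$. Hence the
$\star$-monomials in the $[\eta_j]$ form an $S_\im[q]$-basis of $\cB[q]$.
Relation (\ref{toda}) eliminates $[\omega]$, and the presentation follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nogo}]
Let $\circ$ be such a product, and put $Z=\sum_j([\eta_j]\circ)^2$. As
$\eta_j(c)=0$, the coefficients of $q^d$, $d\le c$, in $Z$ are those of
$\sum(\Lambda^0_{\eta_j})^2$. On ordinary cohomology $\delta$ and $\Omega$ act by
zero. Proposition \ref{comm} and the grading give
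$Z(1)=\sum\langle\alpha_i^\vee,\alpha_i^\vee\rangle q_i$. By associativity, $Z$
is this scalar. But by the same proposition its $q^c$-coefficient is
$$-\sum_{(\beta,\beta')\in\cE,\ \beta^\vee+\beta'^\vee=c}
\langle\beta^\vee,\beta^\vee\rangle\Delta_{s_\beta s_{\beta'}} .$$
The pair $(\alpha_0,\theta)$ occurs here, where $\theta$ is the highest root of
the finite system. So this operator does not kill $\sigma_{s_0s_\theta}$, a
contradiction.
\end{proof}

\section{Construction of commuting operators}

We identify $x=\sum x_ww\in F_W$ with the matrix $x_{wv}=w(x_{w^{-1}v})$ of its
action on functions. The matrices obtained in this way are those with finite rows
which are {\it equivariant}, meaning that $x_{uw,uv}=u(x_{wv})$.

Let $\hbar$ be a new variable of degree one. A {\it row} is a family
$f=(f_v)_{v\in W}$ of series $f_v=\sum_df_{v,d}q^d\in F(\hbar)\qq$, with finitely
many nonzero $f_{v,d}$ for each $d$. The standard basis rows are denoted by
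$e_v$. Put $\partial_\lambda q^d=\lambda(d)q^d$ and
$$(\theta_\lambda f)_v=(v\lambda+\hbar\partial_\lambda)f_v .$$
Suppose that we are given elements $c_{v,\alpha,k}\in F$, for $v\in W$,
$\alpha\in\Phi^+$, $k\ge1$, and series $u_v\in F\qq$ without constant term. We
impose two conditions on rows.

\begin{itemize}
\item[(P1)] Away from $\hbar=0$, the coefficients of $f_v$ have at most simple
poles. These lie at the points $\hbar=-v\alpha/k$, and
$$\Res_{\hbar=-v\alpha/k}f_v
=c_{v,\alpha,k}\,q^{k\alpha^\vee}f_{vs_\alpha}\big|_{\hbar=-v\alpha/k} .$$
\item[(P2)] The coefficients of $\exp(-u_v/\hbar)f_v$ have no pole at $\hbar=0$.
\end{itemize}

The evaluation in (P1) makes sense, because $(vs_\alpha)^{-1}v\alpha$ is
negative. The solutions form an $F[\hbar]\qq$-module. This module is stable under
$\theta_\lambda$: for (P2) this is immediate, and for (P1) it holds because
$v\lambda+\hbar\lambda(k\alpha^\vee)=vs_\alpha\lambda$ at the pole.

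The conditions express the principal parts of $f_{v,d}$ through finitely many
coefficients of lower degree. So a solution is determined by the polynomial parts
of its coefficients, and these are arbitrary. In particular, there is a unique
matrix
$$\Psi=1+R/\hbar+O(\hbar^{-2})\quad(\hbar\to\infty),\qquad R=\sum_{d>0}q^dR_d,$$
whose rows are solutions. Put $\Lambda_\lambda=\lambda+\partial_\lambda R$. The
rows of $\theta_\lambda\Psi-\Lambda_\lambda\Psi$ are solutions with zero
polynomial part, so
\begin{equation}\label{qde}
\theta_\lambda\Psi=\Lambda_\lambda\Psi .
\end{equation}
Therefore $\theta_\mu\theta_\lambda\Psi=
(\hbar\partial_\mu\partial_\lambda R+\Lambda_\lambda\Lambda_\mu)\Psi$. The left
hand side is symmetric in $\lambda$ and $\mu$, so {\it the $\Lambda_\lambda$
commute}.

The coefficient $u_{v,d}$ affects only the degrees $\ge d$. It enters $\Psi_d$
only through the summand $u_{v,d}/\hbar$ of the entry $(v,v)$. Hence, once the
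$c_{v,\alpha,k}$ are fixed, {\it there is a unique $u=(u_v)$ for which all row
sums of $R$ vanish}.

We now make our choice. Put
$$j_{\alpha,k}=\prod_{m=1}^k\frac1{m\hbar(\alpha+m\hbar)}
\prod_{\beta\in I(s_\alpha)\setminus\{\alpha\}}\
\prod_{m=1}^{k\beta(\alpha^\vee)}\frac1{\beta+m\hbar},$$
and let $C_{\alpha,k}=-\Res_{\hbar=-\alpha/k}j_{\alpha,k}$. Explicitly,
\begin{equation}\label{C}
C_{\alpha,k}=\frac{(-1)^{k-1}}{(k!)^2}\Big(\frac k\alpha\Big)^{2k-1}
\prod_{\beta\in I(s_\alpha)\setminus\{\alpha\}}\
\prod_{m=1}^{k\beta(\alpha^\vee)}\Big(\beta-\frac mk\alpha\Big)^{-1}.
\end{equation}
From now on $\Psi$ and $R$ refer to $c_{v,\alpha,k}=v(C_{\alpha,k})$ and to the
$u$ just described. By (\ref{height}),
$\deg C_{\alpha,k}=1-2k\h\alpha^\vee$. Since the recursion has a unique solution,
$R_d$ is equivariant and homogeneous of degree $1-2\h d$. Thus $R_d\in F_W$, and
(ii) and (iii) hold. From $C_{\alpha_i,1}=1/\alpha_i$ we get
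$R_{\alpha_i^\vee}=\Delta_i$.

\begin{lemma}\label{adjoint}
We have $R_d^*=R_d$.
\end{lemma}

\begin{proof}
The reflection $s_\alpha$ multiplies the factor of $\beta$ in (\ref{C}) by
$s_\alpha(\beta)/\beta$. The map $\beta\mapsto-s_\alpha\beta$ permutes
$I(s_\alpha)\setminus\{\alpha\}$, which has an even number of elements. So
$s_\alpha C_{\alpha,k}=-C_{\alpha,k}$.

For two solutions $f,g$ consider $\sum_v(-1)^{l(v)}f_v(\hbar)g_v(-\hbar)$. By
(P2) it has no pole at $0$. At $p=-v\alpha/k$, the residues of the terms $v$ and
$vs_\alpha$ add up to
$$(-1)^{l(v)}q^{k\alpha^\vee}\,v(C_{\alpha,k}+s_\alpha C_{\alpha,k})\,
f_{vs_\alpha}(p)\,g_v(-p)=0 .$$
For two rows of $\Psi$ the sum is therefore independent of $\hbar$. The vanishing
of its coefficient of $1/\hbar$ is the assertion.
\end{proof}

Conversely, conditions of the type (P1) and (P2) are forced by stability under
the $\theta_\lambda$.

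\begin{lemma}\label{split}
Let $X\subset W$ and $p\in F$. Let $G$ be an $X\times X$ matrix of rows, with
constant term $1$. Let $L$ be the set of rows $hG$, where $h$ has no pole at
$\hbar=p$, and assume that $L$ is stable under all $\theta_\lambda$. If $p=0$,
then $L$ satisfies {\rm (P2)} for unique $u_v$, $v\in X$. If $p\ne0$ and $X=W$,
then $L$ satisfies {\rm (P1)} at $p$ for suitable $c_{v,\alpha,k}$.
\end{lemma}

\begin{proof}
Call $(v,d)$ and $(v',d')$ equivalent if
$v\lambda+p\lambda(d)=v'\lambda+p\lambda(d')$ for all $\lambda$. By the Chinese
remainder theorem, the projection onto an equivalence class agrees, on any finite
set of indices, with a polynomial in the $\theta_\lambda$ whose coefficients are
regular at $p$. Since $L$ is $q$-adically closed, it is stable under these
projections. So we may replace the row $w$ of $G$ by its projection $g_w$ onto
the class of $(w,0)$.

If $p=0$, then $g_w=\phi e_w$ for a series $\phi$ with constant term $1$.
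Stability says that all $\hbar\partial_\lambda\log\phi$ are regular at $0$. Hence
$\log\phi$ is the sum of some $u_w/\hbar$ and a regular series.

Let $p\ne0$. By Lemma \ref{refl}, the class of $(w,0)$ has another element only
if $p=w\alpha/k$ with $\alpha\in\Phi^+$ and $k\ge1$. That element is
$(v,k\alpha^\vee)$, where $v=ws_\alpha$. In this case
$g_w=e_w+\phi\,q^{k\alpha^\vee}e_v$ with $\phi\in F(\hbar)$, and $g_v=e_v$. The
row
$$(\theta_\lambda-w\lambda)g_w
=k\lambda(\alpha^\vee)(\hbar-p)\phi\,q^{k\alpha^\vee}e_v$$
lies in $L$, so the pole of $\phi$ at $p$ is at most simple. With
$c_{v,\alpha,k}=\Res_p\phi$, all the $g_w$ satisfy (P1) at $p$.
\end{proof}

\section{Cancellation of denominators}

Call a nonzero integer combination of two real roots a {\it planar form}. The
recursion of section 3 divides only by planar forms. We show that in the basis
$\Delta_w$ most of them disappear.

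\begin{proposition}\label{regular}
The denominators of the coefficients of $R_d$ in the basis $\Delta_w$ are
products of planar imaginary roots. In particular $R_d\in\bA_\im$.
\end{proposition}

Let $\gamma$ be a planar form which is not an imaginary root. We treat all its
conjugates at once. By Lemma \ref{plane}, we may assume that $\gamma$ is a
multiple of a simple root $\alpha_i$, or that it has coefficients of both signs.
In either case $\ker\gamma$ contains a dominant point $\xi_0$ at which the only
vanishing elements of the root lattice are multiples of $\gamma$. In the first
case put $\kappa=\alpha_i$ and call the sets $\{w,s_iw\}$ {\it blocks}. In the
second case put $\kappa=1$ and call the sets $\{w\}$ blocks. The stabilizer of
$\xi_0$ is the block of the identity.

Let $B$ be the ring of germs of holomorphic functions at $\xi_0$. Let $N$ be the
free $B$-module of finitely supported vectors $(x_v)$ such that $\kappa x_v\in B$
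for all $v$, and $\sum_{v\in X}x_v\in B$ for all blocks $X$. It is enough to
prove that
\begin{equation}\label{goal}
NR_d\subset N .
\end{equation}
Indeed, $e_w\in N$, and $\sum x_vv\in\bigoplus_vB\Delta_v$ for $x\in N$. So
(\ref{goal}) implies that the coefficients of $wR_d$ have no pole along $\gamma$.
Then those of $R_d$ have no pole along $w^{-1}\gamma$.

Call $\hbar$ and the forms $\beta+k\hbar$, with $\beta\in\Phi$ and $k\ge1$,
{\it polar}. For $z\in\bR$ let $\cO_z$ be the ring of holomorphic germs at
$(\xi_0,z)$, the second coordinate being $\hbar$. Let $\cO_z'$ be its
localization at the polar forms. A {\it local solution} at $z$ is a series in $q$
with coefficients in $\cO'_z\otimes_BN$ which satisfies (P1) and (P2) along all
polar hyperplanes through $(\xi_0,z)$. A {\it local basis} is a family of local
solutions whose constant terms form a basis of $\cO_z\otimes_BN$. In the next
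lemma the series $u_v$ are arbitrary.

\begin{lemma}\label{glue}
If there is a local basis at every $z\in\bR$, then the matrix $R$ attached to $u$
satisfies {\rm (\ref{goal})}.
\end{lemma}

\begin{proof}
Let $x\in N$ and $f=x\Psi$. We show by induction on $m\ge1$ that for every $z$
there is a local solution $g^z$ which agrees with $f$ in all degrees of height
less than $m$. This is clear for $m=1$.

Let $\h d=m$. By (P1) and (P2), $f_d-g^z_d$ has no pole along the polar
hyperplanes through $(\xi_0,z)$. Weierstrass division gives
$$g^z_d=h^z+r^z/D^z,\qquad h^z\in\cO_z\otimes N,\quad
r^z\in B[\hbar]\otimes N,\quad \deg_\hbar r^z<\deg_\hbar D^z,$$
where $D^z$ is a product of polar forms vanishing at $(\xi_0,z)$. So $r^z/D^z$ is
the sum of the principal parts of $f_d$ at the poles $\hbar=p$ with
$p(\xi_0)=z$. Since $f_d$ vanishes at $\hbar=\infty$, it is the finite sum
$\sum_zr^z/D^z$. Its coefficient of $1/\hbar$, which is $xR_d$, therefore lies in
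$N$. Moreover $f_d-g^z_d\in\cO_z\otimes N$. So the local basis allows us to
correct $g^z$ in degree $d$.
\end{proof}

For $z\ne0$ condition (P2) plays no role. Here we use that $\xi_0$ is dominant:
it makes the order of degrees compatible with a Bruhat order.

\begin{lemma}\label{nonzero}
There is a local basis at every $z\ne0$.
\end{lemma}

\begin{proof}
Put
$$E_v=\prod_{\beta\in I(v^{-1})}
\frac{\Gamma(1+\beta/\hbar)}{\Gamma(1-\beta/\hbar)} ,$$
so that $E_{vv'}=E_v\cdot v(E_{v'})$. Let $\alpha\in\Phi^+$, $k\ge0$ and
$\beta\in I(s_\alpha)\setminus\{\alpha\}$, and put $\beta'=-s_\alpha\beta$. On
the hyperplane $\alpha+k\hbar=0$ we have
$$\frac{\Gamma(1+\beta/\hbar)}{\Gamma(1-\beta'/\hbar)}
=\prod_{m=1}^{k\beta(\alpha^\vee)}\frac{\hbar}{\beta+m\hbar}.$$
For $k\ge1$ the factor of $\alpha$ in $E_{s_\alpha}$ has residue
$(-1)^{k-1}\hbar/(k!)^2$ there. With (\ref{height}) this gives
\begin{equation}\label{gamma}
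E_{s_\alpha}\big|_{\alpha=0}=1,\qquad
\Res_{\hbar=-\alpha/k}\ \hbar^{-2k\h\alpha^\vee}E_{s_\alpha}=-C_{\alpha,k}.
\end{equation}
Write $f_{v,d}=\hbar^{-2\h d}G_{v,d}/E_v$, with $G_{v,d}=0$ if $d\not\ge0$. By
(\ref{gamma}), condition (P1) along $v\alpha+k\hbar=0$ holds for $v$ and
$vs_\alpha$ provided that, for all $d$,
\begin{equation}\label{crit}
\frac{G_{vs_\alpha,d}}{E_{vs_\alpha}}\quad{\rm and}\quad
\frac{G_{v,d+k\alpha^\vee}+G_{vs_\alpha,d}}{E_v}
\quad\mbox{have no pole along this hyperplane.}
\end{equation}

Let $\Phi'=\{\beta\in\Phi\mid\beta(\xi_0)\in z\bZ\}$. By the choice of $\xi_0$ it
lies in a plane, so (F2) applies. For $\lambda\in\t^*$ put
$\tilde\lambda=\lambda-\hbar\lambda(\xi_0)/z$. The polar hyperplanes through
$(\xi_0,z)$ are $\tilde\beta=0$, where $\beta\in\Phi'^+\setminus\{\kappa\}$. Let
$\tilde b_{t,r}$ and $\tilde\sigma_t(r)$, for $t,r\in W'$, be the functions of
(F1) for the Coxeter group $W'$, after the substitution
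$\lambda\mapsto\tilde\lambda$.

Fix $w$ with $w^{-1}\Phi'^+\subset\Phi^+$. Up to a unit of $\cO_z$,
\begin{equation}\label{Elocal}
E_{rw}=\prod_{\beta\in I(r^{-1})\cap\Phi',\ \beta\ne\kappa}
\tilde\beta^{\,{\rm sign}(z)}\qquad(r\in W').
\end{equation}
Fix also $t\in W'$, and put
$$d_r=\frac{(tw)^{-1}\xi_0-(rw)^{-1}\xi_0}{z},\qquad
G_r=\begin{cases}\tilde b_{t,r}&\mbox{if }z<0,\\
(-1)^{l(r)}\tilde\sigma_t(r)/\kappa&\mbox{if }z>0.\end{cases}$$
For $\beta\in\Phi'^+$ we have
\begin{equation}\label{shift}
d_{s_\beta r}-d_r=\frac{\beta(\xi_0)}z\,(rw)^{-1}\beta^\vee .
\end{equation}
So $d_r$ lies in the coroot lattice. Since $\beta(\xi_0)\ge0$, it increases with
the Bruhat order of $W'$ if $z>0$, and decreases if $z<0$. Hence $d_r\ge0$
whenever $G_r\ne0$. Each value $d_r$ is taken on a single block. We can therefore
define a row $f$, supported on $W'w$, by
$$f_{rw}=\hbar^{-2\h d_r}q^{d_r}G_r/E_{rw}.$$

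Let us verify (\ref{crit}) for a polar hyperplane
$v\alpha+k\hbar=\pm\tilde\beta=0$. We have $vs_\alpha=s_\beta v$, and the sign of
$v^{-1}\beta$ is opposite to that of $z$. If $v\notin W'w$ there is nothing to
prove. If $vs_\alpha=rw$, then (\ref{shift}) gives
$d_{s_\beta r}=d_r+k\alpha^\vee$.

For $z<0$, the function $E_{vs_\alpha}$ has a simple pole along $\tilde\beta$,
and $E_v$ has neither zero nor pole. By (F1), $G_r$ has at most a simple pole and
$G_r+G_{s_\beta r}$ has none. For $z>0$, the function $E_v$ has a simple zero,
and $E_{vs_\alpha}$ has neither zero nor pole. By (F1), $G_r$ has no pole and
$G_r+G_{s_\beta r}$ vanishes along $\tilde\beta$. So (\ref{crit}) holds in both
cases.

If $\kappa=\alpha_i$, then $f_{rw}$ has at most a simple pole along $\alpha_i$.
The sum $f_{rw}+f_{s_irw}$ has none, by (F1) and the first identity in
(\ref{gamma}). Hence the coefficients of $f$ lie in $\cO'_z\otimes N$, and $f$ is
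a local solution.

The constant term of $f$ is supported on the block of $tw$. By (P1) it lies in
$\cO_z\otimes N$. We compare (\ref{Elocal}) with the formula for $\sigma_t(t)$ in
(F1). If $\kappa=1$, the constant term is a unit times $e_{tw}$. If
$\kappa=\alpha_i$, the same is true for one element $t$ of each block in $W'$.
For the other element $t$, the entry at $tw$ is a unit divided by $\alpha_i$. So,
as $t$ and the coset vary, the constant terms form a basis of $\cO_z\otimes N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{regular}]
It remains to treat $z=0$. The polar hyperplanes through $(\xi_0,0)$ are
$\hbar=0$ and, if $\kappa=\alpha_i$, the hyperplanes $\pm\alpha_i+k\hbar=0$. So
the conditions do not link different blocks. Fix a block $X$ and $w\in X$, and
let $N_X$ be the corresponding summand of $N$.

Let $\cO\subset\cO_0$ be the subring of rational functions. Consider the rational
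functions $\phi(\xi,\zeta,\hbar)$ on $\t\times\t\times\bR$ which are regular at
$(\xi_0,w^{-1}\xi_0,0)$. Such a function acts on rows supported on $X$,
multiplying $f_{v,d}$ by $\phi(\xi,v^{-1}\xi+\hbar d,\hbar)$. For example,
$\lambda(\zeta)$ acts as $\theta_\lambda$. Let $\cD$ be the ring of series
$\sum q^d\phi_d$, with the rule $\phi\,q^d=q^d\phi(\xi,\zeta+\hbar d,\hbar)$. Then
$[\cD,\cD]\subset\hbar\cD$. The ring $\cD$ acts on the space of rows which have
coefficients in $\cO_0'\otimes N_X$ and satisfy (P1) locally. Call a
$\cD$-submodule $L$ of this space {\it admissible} if it has an $\cO\qq$-basis
whose constant terms form a basis of $\cO_0\otimes N_X$. By Lemma \ref{split},
such an $L$ satisfies (P2) for unique series $u^L_v$, $v\in X$.

{\it Step 1. Admissible modules exist.} If $\kappa=1$, take $\cO\qq e_w$.
Otherwise let $\alpha$ be the positive root among $\pm w^{-1}\alpha_i$, and put
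$$g_v=\sum_{k\ge0}q^{k\alpha^\vee}v(j_{\alpha,k}/\alpha),\qquad v\in X .$$
The coefficients of $g$ lie in $\cO'_0\otimes N_X$. The forms $v\beta+m\hbar$
with $\beta\ne\alpha$ which occur in them are units. On $\alpha+k\hbar=0$ we have
$j_{\alpha,k+m}/j_{\alpha,k}=s_\alpha(j_{\alpha,m})$, and this gives (P1).
Moreover $(\theta_\lambda-w\lambda)g=0$ if $\lambda(\alpha^\vee)=0$, and
$$(\theta_\alpha^2-\alpha_i^2)g=4q^{\alpha^\vee}
\prod_{\beta\in I(s_\alpha)\setminus\{\alpha\}}\
\prod_{m=1}^{\beta(\alpha^\vee)}(\theta_\beta+m\hbar)^{-1}g .$$
Modulo these $\theta_\lambda-w\lambda$ and $\theta_\alpha^2-\alpha_i^2$, every
$\phi$ is congruent to an element of $\cO+\cO\theta_\alpha$. By iteration,
$\cD g=\cO\qq g+\cO\qq\theta_\alpha g$. The constant terms of $g$ and
$\theta_\alpha g$ are $\pm(e_w-e_{s_iw})/\alpha_i$ and $e_w+e_{s_iw}$. So $\cD g$
is admissible.

{\it Step 2. Changing $u^L$.} Let $d>0$. Let $\tau_v\in F\cap B$, $v\in X$, be
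congruent to each other modulo $\kappa$. Choose $\phi(\xi,\zeta)$, of degree at
most one in $\zeta$, with $\phi(\xi,v^{-1}\xi)=\tau_v(\xi)$ for $v\in X$. Put
$T=\exp(q^d\phi/\hbar)$. This operator preserves the space of rows considered
above. Also $T\cD T^{-1}=\cD$, because $[\cD,\cD]\subset\hbar\cD$. So if $L$ is
admissible, then $TL$ is a $q$-adically closed $\cD$-module. As $T$ does not
change the terms of lowest height of a row, it takes a basis of $L$ to a basis of
$TL$. Thus $TL$ is admissible. By (P2),
$$u_v^{TL}=u^L_v+\tau_vq^d+\mbox{terms of greater height}.$$

{\it Step 3. Conclusion.} We show by induction on $m\ge1$ that admissible modules
can be chosen on all blocks so that the resulting series $\tilde u_v$ agree with
$u_v$ in heights less than $m$. Step 1 settles $m=1$.

Given such a choice, let $\tilde R$ be the matrix attached to $\tilde u$. By
Lemmas \ref{glue} and \ref{nonzero}, $N\tilde R_d\subset N$ for all $d$. For
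$\h d<m$ we have $\tilde R_d=R_d$. For $\h d=m$, the difference $R_d-\tilde R_d$
is the diagonal matrix with entries $\tau_v=u_{v,d}-\tilde u_{v,d}$. The row sums
of $R_d$ vanish. Hence for $x\in N$ the sum $\sum x_v\tau_v$ is minus the sum of
the entries of $x\tilde R_d$, and so it lies in $B$. This says that the $\tau_v$
satisfy the hypotheses of Step 2 on every block. Applying that step for each $d$
of height $m$ completes the induction. It also proves (\ref{goal}) for all $d$.
\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{main}, and of Theorem
\ref{poles}(a)]
We claim first that for small $d$, no imaginary root occurs in the denominators
of $u_{v,d}$ or of the coefficients of the principal parts of $\Psi_d$. Apart
from real roots, the recursion introduces two kinds of denominators, up to
conjugation.

The evaluation in (P1) introduces $m\alpha+k\beta$, where
$k\alpha^\vee+m\beta^\vee\le d$. This is not imaginary, by Lemma \ref{plane}.
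Formula (\ref{C}) introduces $m\alpha-k\beta$, where $k\alpha^\vee\le d$ and
$\beta\in I(s_\alpha)$. If this were imaginary, so would be
$y=k\alpha^\vee-m\beta^\vee$. Then one of $y$ and
$-s_\alpha y=k\alpha^\vee+ms_\alpha\beta^\vee$ would be a positive imaginary
coroot. Both are $\le d$, a contradiction. This proves the claim, and Proposition
\ref{regular} now gives $R_d\in\bA$ for small $d$.

Suppose that $d$ is small and minimal with $D=R_d-P_d\ne0$. Then $\h d\ge2$. For
$(\beta,\beta')\in\cE$, the sum $\beta^\vee+\beta'^\vee$ is an imaginary coroot by
Lemma \ref{plane}. So the $q^d$-coefficient of
$[\Lambda^0_\lambda,\Lambda^0_\rho]$ vanishes, by Proposition \ref{comm}.
Comparing with $[\Lambda_\lambda,\Lambda_\rho]=0$, we see that $D$ commutes with
all $\lambda$ such that $\lambda(d)=0$. By Lemma \ref{refl} and $D(1)=0$, we get
$D=f(1-s_\alpha)$ for some $f\in F$ and $\alpha\in\Phi^+$. Then
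$D(\alpha)=2f\alpha$ is a polynomial of degree $2-2\h d<0$. So $D=0$, a
contradiction.

Since $k\alpha_i^\vee$ is small, (i) holds. The other properties were proved in
section 3.
\end{proof}

\section{Uniqueness and the imaginary poles}

Let $R'_d\in F_W$ be any family satisfying (ii) and (iii). Define an equivariant
matrix $\Psi'$ with constant term $1$ by
\begin{equation}\label{rec}
(v\rho-w\rho+\hbar\h d)\,(\Psi'_d)_{wv}
=\sum_{0<d'\le d}(\h d')\,(R'_{d'}\Psi'_{d-d'})_{wv}.
\end{equation}
This is equation (\ref{qde}) for $\lambda=\rho$. The operators
$\theta_\lambda-\Lambda'_\lambda$ commute. So
$\theta_\lambda\Psi'-\Lambda'_\lambda\Psi'$ satisfies (\ref{rec}) too, and it
vanishes because its constant term does. Also
$\Psi'=1+R'/\hbar+O(\hbar^{-2})$. By Lemma \ref{split} and equivariance, $R'$
comes from the construction of section 3, with $c_{v,\alpha,k}=v(C'_{\alpha,k})$
for certain $C'_{\alpha,k}\in F$. These elements determine $R'$.

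Suppose that the matrix entries of $R'$ lie in $S_{(\gamma)}$, for a linear form
$\gamma$. By (\ref{rec}), those of $\Psi'_d$ lie in the localization of
$S_{(\gamma)}[\hbar]$ at the forms $\hbar-p$, $p\in\t^*$. Group the poles $p$
into classes modulo $\bR\gamma$. Forms from different classes generate the unit
ideal, so the partial fraction decomposition by classes takes place in this ring.
In particular:
\begin{itemize}
\item[($*$)] {\it The sum of the residues of an entry of $\Psi'_d$ over a class
lies in $S_{(\gamma)}$.}
\end{itemize}
Recall also that, by (P1), the nonzero poles of $f_{v,d}$ have the form
$-v\ve/n$, where $\ve\in\Phi^+$ and $n\ve^\vee\le d$.

\begin{proof}[Proof of uniqueness in Theorem \ref{main}]
Let $R'_d\in\bA_\im$ satisfy (i)--(iii). We show that
$C'_{\alpha,k}=C_{\alpha,k}$ for all $k$, by induction on $\h\alpha^\vee$. By (i)
and (\ref{rec}), $\Psi'$ and $\Psi$ agree in the degrees $k\alpha_i^\vee$. This
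settles the simple roots.

If $\alpha$ is not simple, choose $i$ with $a=\alpha_i(\alpha^\vee)>0$, and put
$\beta=s_i\alpha$. Fix $k$. For a large integer $m$ put
$$\gamma=m\beta-k\alpha_i,\qquad v=s_is_\alpha=s_\beta s_i,\qquad
d=k\alpha^\vee+m\alpha_i^\vee=k\beta^\vee+(m+ka)\alpha_i^\vee .$$
The form $\gamma$ has a positive coefficient, and $s_\beta\gamma$ is negative. So
a positive root proportional to $\gamma$ would be real and would belong to the
finite set $I(s_\beta)$. For large $m$ there is none, and ($*$) applies to $\Psi$
and $\Psi'$. Let $f$ and $f'$ be their rows indexed by the identity.

The possible poles of $f_{v,d}$ and $f'_{v,d}$ include
$$p_1=-\frac{v\alpha}k=\frac\beta k,\qquad
p_2=-\frac{v\alpha_i}{m+ka}=\frac{\alpha_i+a\beta}{m+ka}.$$
Both are congruent to $\alpha_i/m$ modulo $\gamma$. For large $m$ this class
contains no other pole. Indeed, the pairs $(\ve,n)$ with $\ve\ne\alpha_i$ and
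$n\ve^\vee\le d$ lie in a finite set independent of $m$: the coefficients of
$n\ve^\vee$ other than the $i$-th are bounded, and then so is the $i$-th, because
$s_i\ve^\vee>0$. A fixed nonzero form is a multiple of $\gamma$ for at most one
$m$. For $\ve=\alpha_i$, only $n=m+ka$ gives a pole in the class.

We subtract the two statements ($*$). Using (P1), we find that
$$v(C'_{\alpha,k}-C_{\alpha,k})\,f_{s_i,m\alpha_i^\vee}(p_1)
+v(C_{\alpha_i,m+ka})\,
\big(f'_{s_\beta,k\beta^\vee}-f_{s_\beta,k\beta^\vee}\big)(p_2)$$
lies in $S_{(\gamma)}$. The difference in the second summand does not depend on
$m$. It has no pole at $p_1$, since $C'_{\beta,k}=C_{\beta,k}$ by induction. So
for large $m$ it has no pole in the class, and the second summand lies in
$S_{(\gamma)}$.

On the other hand, $f_{s_i,m\alpha_i^\vee}$ is a homogeneous function of
$\alpha_i$ and $\hbar$ with a pole at $\hbar=\alpha_i/m$. So its value at $p_1$
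has a pole along $\gamma$. Hence $v(C'_{\alpha,k}-C_{\alpha,k})$ vanishes along
$\gamma$. This holds for infinitely many hyperplanes, so
$C'_{\alpha,k}=C_{\alpha,k}$.
\end{proof}

In the proof above a class contained two poles, whose residues compensate each
other. For an imaginary root one can find a class with only one pole.

\begin{proof}[Proof of Theorem \ref{poles}(b) and (c)]
One implication in (b) is Proposition \ref{regular}. For the other, let $\gamma$
be an imaginary root in a plane $\Pi$ spanned by real roots, and let
$\alpha,\beta$ be the simple roots of $\Phi\cap\Pi$. After scaling, Lemma
\ref{plane} gives $\gamma=m\alpha+k\beta$ with positive integers $m,k$. Suppose
that no conjugate of $\gamma$ occurs in a denominator. Then ($*$) holds for
$\Psi$. Let $f$ be the row of $\Psi$ indexed by $s_\alpha$, and put
$$d=k\alpha^\vee+m\beta^\vee,\qquad p_1=-\alpha/k,\qquad p_2=\beta/m .$$
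The forms $p_1$ and $p_2$ lie in the same class.

The only pole of $f_{1,k\alpha^\vee}$ in this class is $p_1$. Indeed, let
$-\ve/n$ be another one. Then $n\alpha-k\ve$ is a nonzero multiple of $\gamma$,
so $\ve\in\Pi$ and $\ve\ne\alpha$. By Lemma \ref{plane},
$k\alpha^\vee-n\ve^\vee\ge0$ is an imaginary coroot. Its $\beta^\vee$-coordinate
is negative, which contradicts that lemma. The residue at $p_1$ is
$C_{\alpha,k}$, and by (\ref{C}) it does not vanish along $\gamma$. Hence
$f_{1,k\alpha^\vee}(p_2)\notin S_{(\gamma)}$.

Next, the only pole of $f_{s_\beta,d}$ in the class is $p_2$. Let
$-s_\beta\ve/n$ be another one. As before, $\ve\in\Pi$, $\ve\ne\beta$, and
$n\ve^\vee-m\beta^\vee$ is an imaginary coroot. Its $\alpha^\vee$-coordinate is
positive, hence so is its $\beta^\vee$-coordinate. Thus the
$\beta^\vee$-coordinate of $d-n\ve^\vee$ is negative. Choose $\xi\in\t$ with
$\alpha(\xi)=-k$ and $\beta(\xi)=m$. Then $\gamma(\xi)=0$, so
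$\ve(s_\beta\xi)=-n$, and
$$d-n\ve^\vee=s_\alpha\xi-s_\ve s_\beta\xi .$$
The element $s_\ve s_\beta s_\alpha$ is a reflection of the dihedral group of
$\Pi$. So $d-n\ve^\vee$ is a multiple of the coroot of a positive root of $\Pi$,
and this multiple must be negative. This contradicts $n\ve^\vee\le d$.

By ($*$), the residue $s_\beta(C_{\beta,m})f_{1,k\alpha^\vee}(p_2)$ of
$f_{s_\beta,d}$ at $p_2$ lies in $S_{(\gamma)}$. As $1/C_{\beta,m}$ is a
polynomial, this contradicts $f_{1,k\alpha^\vee}(p_2)\notin S_{(\gamma)}$. Part
(b) follows.

For (c), suppose that no plane spanned by real roots contains an imaginary root.
By Lemma \ref{plane}, $\alpha(\beta^\vee)\beta(\alpha^\vee)\le3$ for all
non-proportional $\alpha,\beta\in\Phi$. In particular
$|\alpha(\alpha_i^\vee)|\le3$ for all $\alpha$ and $i$. If $\Phi$ were infinite,
two distinct positive roots $\alpha,\beta$ would agree on all coroots. Then
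$\alpha(\beta^\vee)=\beta(\alpha^\vee)=2$, a contradiction. So $\Phi$ and $W$ are
finite. The last assertions of (c) follow from (b) and uniqueness, since the
$P_d$ satisfy (i) and (ii).
\end{proof}

\end{document}
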